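\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{statement}{Statement}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{On the exact limits of the Central Limit Theorem-based approximation for quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian Approximation (GA) replaces the energy distribution of each state of a product basis by a normal law. Its free energy is obtained here in closed form for every finite-range Hamiltonian, in any dimension and any product basis. For translation-invariant models a dichotomy is proved. Either the basis diagonalizes the Hamiltonian, or GA freezes at a positive temperature and is also inexact at every sufficiently high temperature. The last assertion rests on a congruence: for each odd prime $q$, the error in the high temperature coefficient of order $2q$ equals, modulo $q$, the $q$-th power of the mean energy variance per site. The same congruence rules out all cumulant truncations of finite order. For chains, GA is correct at only finitely many temperatures. The regime in which the approximate and exact partition functions are asymptotically equal at high temperature is determined, and the largest free energy error is bounded on both sides by powers of the mean variance. Ising and Heisenberg models illustrate the results.
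\end{abstract}

\section{Introduction}

The equilibrium properties of a quantum lattice system are encoded in a spectrum that can rarely be computed. Its low moments, on the other hand, are easy to obtain, and the energy is a sum of many local terms. It is therefore tempting to let the Central Limit Theorem (CLT) supply the rest. Hartmann, Mahler and Hess proved such a theorem for product states \cite{HMH1} and built on it an approximation to the partition function \cite{HMH2}, known as the Gaussian Approximation (GA). Gaussian and multi-Gaussian densities of states have since been studied in several settings \cite{KLW,AB}. The CLT itself is now quantitative: cluster expansions control the cumulants of product states \cite{WA}, and Berry--Esseen bounds hold with rate $N^{-1/2}$ for product states, and up to logarithms for states with exponentially decaying correlations \cite{SSA,CBGAS}. These results do not determine the accuracy of GA, because at fixed temperature the partition function is governed by exponentially small tails.

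The closest work on that question is by Leggio, Lychkovskiy and Messina \cite{LLM}, who considered chains. They showed that GA reproduces the high temperature expansion through order $\beta^2$ and fails as $T\to0$ at fixed size. When the mean and the variance of the energy are the same in all basis states, they computed the limiting free energy and found a spurious thermal transition. They treated a non-constant mean by a second, uncontrolled Gaussian approximation. Their analysis leaves open what GA predicts for a general model, and whether it can be exact on a range of temperatures.

We answer the first question completely and the second one for all chains. In higher dimensions we answer the second one at high and at low temperature. No assumption is made on the means and variances, and the spurious transition turns out to occur in every translation-invariant model that is not diagonal in the chosen basis. The failure at high temperature is the more delicate point. Errors of different basis states can cancel in the trace, and there are models in which GA is correct to any prescribed order in $\beta$. Above one dimension, phase transitions prevent us from continuing analytically to low temperature. We use instead an arithmetic property of the expansion coefficients. Its ingredients are classical, namely the Frobenius congruence for traces \cite{Zarelua} and the counting of set partitions under a cyclic group \cite{RS}. We are not aware of an earlier use of them for this purpose.

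Section 2 defines GA and its higher-order versions and lists the known facts that we use. Section 3 contains the general results and their proofs. Section 4 treats spin models, and Section 5 summarizes what is settled and what is not.

\section{Gaussian Approximation}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$ have $N=L^D$ sites, each carrying a Hilbert space of dimension $d$. The Hamiltonian is
\begin{equation}
H=\sum_{x\in\Lambda}h_x,\qquad \|h_x\|\le1,
\end{equation}
where $h_x$ is Hermitian and acts on the cube $x+\{0,\dots,r\}^D$, with $r\ge1$ and $L>4r+1$. The bound on $h_x$ only fixes the unit of energy, and $k_B=1$. An orthonormal basis at each site gives a product basis $\{|a\rangle\}$. We call the model \emph{homogeneous} if the same basis is used at all sites and the $h_x$ are translates of one matrix $h$. Periodic Hamiltonians and bases become homogeneous when sites are merged into blocks. The letters $c,C$ denote positive constants that depend only on $d,D,r$ and, where it appears, on the order $k$ defined below.

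Let $E_g$ be the ground state energy, $Z=\Tr e^{-\beta H}$, and
\begin{equation}
E_a=\langle a|H|a\rangle,\qquad \Delta_a^2=\langle a|H^2|a\rangle-E_a^2 .
\end{equation}
GA replaces the spectral measure of $|a\rangle$ by the normal law with these parameters, cut off below $E_g$ \cite{HMH2,LLM}:
\begin{equation}\label{ZG}
Z_G=\sum_a w_a,\qquad
w_a=\frac12\,e^{-\beta E_a+\beta^2\Delta_a^2/2}\,
\erfc\Big(\frac{E_g-E_a+\beta\Delta_a^2}{\sqrt2\,\Delta_a}\Big).
\end{equation}
If $\Delta_a=0$ the law is a point mass and $w_a=e^{-\beta E_a}$.

Write $\tr=d^{-N}\Tr$ and $H=H_0+W$, where $H_0$ is the diagonal part of $H$ in the product basis. Define
\begin{equation}\label{delta}
\bar\varepsilon=\frac{\tr H}{N},\qquad
\delta^2=\frac{1}{Nd^N}\sum_a\Delta_a^2=\frac{\tr W^2}{N}=\frac{\tr H^2-\tr H_0^2}{N}.
\end{equation}
Thus $\delta=0$ exactly when the basis diagonalizes $H$, and then $Z_G=Z$. The hypothesis of the CLT in \cite{HMH1}, that $\Delta_a^2/N$ be bounded below, keeps $\delta$ away from zero.

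Both Gaussian parameters are sums of local functions. Clearly $E_a=\sum_xe_x(a)$ with $e_x(a)=\langle a|h_x|a\rangle$. A matrix element $W_{ba}$ vanishes unless the sites where $a$ and $b$ differ lie in one cube. Assign that element to the lexicographically first of these sites. This gives $W=\sum_xW_x$, where $W_x$ is Hermitian, acts within distance $r$ of $x$, and has norm at most $C$. For fixed $a$ the vectors $W_x|a\rangle$ are mutually orthogonal, so
\begin{equation}\label{local}
\Delta_a^2=\sum_xv_x(a),\qquad v_x(a)=\big\|W_x|a\rangle\big\|^2,\qquad \sum_x\tr W_x^2=N\delta^2 .
\end{equation}
Since $W_x$ acts on boundedly many sites, $\|W_x\|^2\le C\tr W_x^2$. With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{sizes}
\Delta_a^2\le CN\delta^2,\qquad \|W\|\le CN\delta,\qquad \delta\le C .
\end{equation}

A natural attempt to improve GA is to keep more cumulants; a related expansion in spin coherent states was proposed in \cite{KFG}. Let $\kappa_j(a)$ be the $j$-th cumulant of $H$ in the state $|a\rangle$. For $k\ge2$ set
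\begin{equation}\label{Yk}
Y_k(t)=\sum_a\exp\Big(\sum_{j=1}^k\frac{(-t)^j}{j!}\kappa_j(a)\Big),\qquad Q_{k,N}=\frac{\ln Y_k}{N},\qquad P_N=\frac{\ln Z}{N}.
\end{equation}
We omit the index $k$ when $k=2$, so that $Y(t)=\sum_ae^{-tE_a+t^2\Delta_a^2/2}$. Joint cumulants of local terms in a product state vanish unless their supports form a connected cluster. Each $\kappa_j(a)$ is therefore a sum of bounded functions of finite range, and $Y_k$ is the partition function of a classical finite-range model.

For homogeneous models we use the following known facts.
\begin{itemize}
\item[(A)] The limits $P=\lim P_N$, $Q_k=\lim Q_{k,N}$ and $\varepsilon_g=\lim E_g/N$ exist, the first two uniformly on bounded real intervals \cite{Simon}.
\item[(B)] There is $\beta_0>0$, depending only on $d,D,r,k$, such that $P_N$, $Q_{k,N}$ and their limits are analytic and bounded by $C$ on the complex disc $|\beta|\le\beta_0$. This is the convergence of the high temperature cluster expansion \cite{Park,Simon,NF}.
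\item[(C)] Each Taylor coefficient of $P_N$ or $Q_{k,N}$ at $0$ equals that of the limit for all $L$ above a threshold that does not depend on $h$. This is the linked cluster property: a cluster of given order cannot wind around a large torus.
\item[(D)] $P$ is strictly convex in $\beta$ unless $H$ is a multiple of the identity \cite{GR}.
\item[(E)] For $D=1$, $P$ is real analytic on the whole real line \cite{Araki}.
\end{itemize}
The exact and approximate free energies per site are $f=-P/\beta$ and $f_G=-P_G/\beta$, where $P_G=\lim N^{-1}\ln Z_G$.

\section{GA compared with the exact thermodynamics}

\subsection{The error function as a minimum}

The two asymptotic regimes of the error function can be handled together by exponential tilting. For real $E,V$ define
\begin{equation}\label{g}
g(E,V)=\min_{0\le t\le\beta}\Big[-tE+\frac{t^2}{2}V-(\beta-t)E_g\Big].
\end{equation}
Completing the square gives, for any $t\in[0,\beta]$,
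\begin{equation}\label{tilt}
w_a=e^{-tE_a+t^2\Delta_a^2/2-(\beta-t)E_g}\;
\mathbb E\big[e^{-(\beta-t)(\xi-E_g)}\mathbf 1_{\xi\ge E_g}\big],
\end{equation}
where $\xi$ is normal with mean $E_a-t\Delta_a^2$ and variance $\Delta_a^2$. The expectation is at most $1$.

If $E_a-\beta\Delta_a^2\ge E_g$, the choice $t=\beta$ makes the expectation at least $1/2$. Otherwise take $t=(E_a-E_g)/\Delta_a^2$, which lies in $[0,\beta)$ because $E_a\ge E_g$. Then $\xi-E_g$ is centered. Jensen's inequality, conditioned on $\xi\ge E_g$, bounds the expectation below by $\frac12e^{-\beta\Delta_a}$. In all cases
\begin{equation}\label{wbound}
g(E_a,\Delta_a^2)-\ln2-\beta\Delta_a\le\ln w_a\le g(E_a,\Delta_a^2).
\end{equation}

\subsection{A formula for the free energy with arbitrary Gaussian parameters}

In \eqref{wbound} each state has its own optimal $t$. We now show that a single $t$ suffices for the whole sum. Homogeneity is not required.

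\begin{statement}\label{st:formula}
For every Hamiltonian and product basis as in Section 2, and every $\beta\ge0$,
\begin{equation}\label{formula}
0\le\min_{0\le t\le\beta}\Big[Q_N(t)-(\beta-t)\frac{E_g}{N}\Big]-\frac{\ln Z_G}{N}\le C(1+\beta)^2N^{-1/(D+2)} .
\end{equation}
\end{statement}

\begin{proof}
The left inequality follows by summing \eqref{tilt} over $a$ at a common $t$.

For the right one, let $\ell=\lceil N^{1/(D+2)}\rceil\le L$ and cut $\Lambda$ into boxes with sides between $\ell$ and $2\ell$. From the sums defining $E_a$ and $\Delta_a^2$, delete the terms $e_x,v_x$ for which the $r$-neighborhood of $x$ is not inside one box. Call the results $E'_a$ and $V'_a\ge0$. Each sum changes by at most $CN/\ell$. Let $\tau$ minimize
\[
F(t)=\ln\sum_ae^{-tE'_a+t^2V'_a/2}-(\beta-t)E_g
\]
on $[0,\beta]$. The probability measure $\mu(a)\propto e^{-\tau E'_a+\tau^2V'_a/2}$ is a product over boxes. Denote its Shannon entropy by $S$, and the $\mu$-means of $E'_a,V'_a$ by $\hat E,\hat V$.

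The function $\varphi(t)=S-t\hat E+t^2\hat V/2-(\beta-t)E_g$ is convex and satisfies $\varphi(\tau)=F(\tau)$ and $\varphi'(\tau)=F'(\tau)$. Hence $\tau$ also minimizes $\varphi$ on $[0,\beta]$, that is,
\begin{equation}\label{saddle}
S+g(\hat E,\hat V)=\min_{[0,\beta]}F .
\end{equation}
Jensen's inequality, \eqref{wbound} and \eqref{sizes} give
\[
\ln Z_G\ge S+\sum_a\mu(a)\ln w_a\ge S+\sum_a\mu(a)\,g(E_a,\Delta_a^2)-\ln2-C\beta\sqrt N .
\]
The function $g$ is Lipschitz, with constant $\beta$ in $E$ and $\beta^2/2$ in $V$. Under $\mu$, both $E'_a$ and $V'_a$ are sums of at most $N/\ell^D$ independent variables bounded by $C\ell^D$. Their standard deviations are thus at most $C\sqrt{N\ell^D}$. Using \eqref{saddle} we obtain
\[
\ln Z_G\ge\min_{[0,\beta]}F-C(1+\beta)^2\big(N/\ell+\sqrt{N\ell^D}\big).
\]
Restoring the deleted terms changes $F$ by at most $C(1+\beta)^2N/\ell$. Our choice of $\ell$ yields \eqref{formula}.
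\end{proof}

The function $Q_N$ is convex, and Jensen's inequality gives
\begin{equation}\label{jensen}
Q_N(t)\ge\ln d-t\bar\varepsilon+t^2\delta^2/2 .
\end{equation}
If $\delta>0$, the function $Q_N(t)+tE_g/N$ therefore exceeds its value at $t=0$ when $t>2(\bar\varepsilon-E_g/N)/\delta^2$. This threshold is at most $4/\delta^2$. Up to the error in \eqref{formula}, $N^{-1}(\ln Z_G+\beta E_g)$ is thus independent of $\beta$ for $\beta\ge4/\delta^2$, even for disordered Hamiltonians and site-dependent bases.

From now on the model is homogeneous. Put
\begin{equation}
\Psi(t)=Q(t)+t\varepsilon_g,\qquad \psi(t)=P(t)+t\varepsilon_g .
\end{equation}
The function $\psi$ is nonincreasing on $[0,\infty)$ and takes values in $[0,\ln d]$.

\begin{statement}\label{st:betastar}
If $\delta>0$, then $\Psi$ is strictly convex on $[0,\infty)$. It has a unique minimum point $\beta_*=1/T_*$, which satisfies
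\begin{equation}\label{bstar}
c\,\delta^4\le\beta_*\le2(\bar\varepsilon-\varepsilon_g)/\delta^2 .
\end{equation}
With $s_G=\Psi(\beta_*)$,
\begin{equation}\label{fG}
f_G=\begin{cases}
\varepsilon_g-Ts_G,& T\le T_*,\\
-T\,Q(1/T),& T\ge T_*.
\end{cases}
\end{equation}
\end{statement}

\begin{proof}
Let $\langle\cdot\rangle_t$ and $\mathrm{Var}_t$ refer to the weights $e^{-tE_a+t^2\Delta_a^2/2}/Y(t)$. Then
\[
NQ_N''(t)=\mathrm{Var}_t(-E_a+t\Delta_a^2)+\langle\Delta_a^2\rangle_t\ge\sum_x\langle v_x\rangle_t .
\]
Changing $a$ within distance $r$ of $x$ changes the exponent of the weight by at most $C(t+t^2)$. Each pattern on these sites therefore has at least $e^{-C(t+t^2)}$ times its uniform probability. Since $v_x\ge0$, we get $\langle v_x\rangle_t\ge e^{-C(t+t^2)}\tr W_x^2$, and by \eqref{local}
\begin{equation}\label{strong}
Q_N''(t)\ge\delta^2e^{-C(t+t^2)} .
\end{equation}
Hence $\Psi$ is strongly convex on bounded intervals. Existence and uniqueness of $\beta_*$, and the upper bound in \eqref{bstar}, now follow from \eqref{jensen}.

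For the lower bound, note that $P''(0)\ge\delta^2$ by \eqref{delta}. By (B), for $0\le t\le\beta_0/2$,
\[
\ln d-t\bar\varepsilon+t^2\delta^2/2-Ct^3\le P(t)\le\ln d-t\varepsilon_g .
\]
Taking $t$ to be a small multiple of $\delta^2$ gives $\bar\varepsilon-\varepsilon_g\ge c\delta^4$. Again by (B), $\Psi'(t)\le\varepsilon_g-\bar\varepsilon+Ct$ on $[0,\beta_0/2]$. So $\Psi$ decreases on an interval $[0,c\delta^4]$.

Finally, Statement \ref{st:formula} and (A) give
\begin{equation}\label{PG}
P_G(\beta)+\beta\varepsilon_g=\min_{0\le t\le\beta}\Psi(t),
\end{equation}
which is \eqref{fG}.
\end{proof}

When $E_a=0$ and $\Delta_a^2=N\delta^2$ for all $a$, one has $Q(t)=\ln d+t^2\delta^2/2$, and \eqref{fG} reduces to the formula of \cite{LLM}.

\subsection{High temperatures}

For $\beta\le\beta_*$ we have $P_G=Q$. We treat all orders $k\ge2$ at once and expand the error as
\begin{equation}\label{cn}
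P(\beta)-Q_k(\beta)=\sum_{n\ge1}c_n\frac{(-\beta)^n}{n!}.
\end{equation}
The series of $Z$ and $Y_k$ agree through order $k$, so $c_n=0$ for $n\le k$. For GA the next coefficient is
\begin{equation}
c_3=\frac1{Nd^N}\sum_a\langle a|(H-E_a)^3|a\rangle=\frac{\tr W^3}{N}\qquad(L\text{ large}).
\end{equation}
The last equality uses $(H-E_a)|a\rangle=W|a\rangle$ and $\Tr(WH_0W)=\Tr(H_0W^2)$. This coefficient often vanishes by symmetry.

By (C), the $c_n$ are polynomials in the entries of the matrix $h$, written in the product basis. So is $\delta^2$, by \eqref{delta}. The identities in (C) hold for all Hermitian $h$ in the unit ball, and hence as identities between polynomials. We may therefore treat the entries as independent indeterminates. Let $\mathcal R$ be the ring of polynomials in them with coefficients in $\mathbb Z[1/d]$.

\begin{statement}\label{st:congruence}
The polynomials $\delta^2$ and $c_n$ belong to $\mathcal R$. For every prime $q>k$,
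\begin{equation}\label{congruence}
c_{2q}\equiv(\delta^2)^q\pmod{q\mathcal R}.
\end{equation}
\end{statement}

\begin{proof}
All congruences below are modulo $q\mathcal R$. We repeatedly use $(x\pm y)^q\equiv x^q\pm y^q$.

\emph{Step 1: moments and cumulants.} Suppose that $1+\sum_{n\ge1}M_nz^n/n!=\exp\sum_{n\ge1}K_nz^n/n!$. Then
\begin{equation}\label{partitions}
M_n=\sum_\pi\prod_{B\in\pi}K_{|B|},
\end{equation}
where $\pi$ runs over the partitions of a set of $n$ points. Each sequence thus consists of integer polynomials in the other. Assume that they lie in $\mathcal R$.

For $n=q$, let $\mathbb Z/q\mathbb Z$ rotate the points. Partitions in one orbit contribute equally to \eqref{partitions}, and every orbit has size $1$ or $q$. The invariant partitions are the single block and the partition into singletons. Hence
\begin{equation}\label{Mq}
M_q\equiv K_q+K_1^q .
\end{equation}

For $n=2q$, split the points into two halves of size $q$ and let $(\mathbb Z/q\mathbb Z)^2$ rotate the halves independently. Again only invariant partitions matter. If a block of an invariant partition meets both halves, then rotating one half fixes a point of this block, and hence fixes the block. Such a block is therefore the whole set. Every other invariant partition is the union of invariant partitions of the two halves. Consequently $M_{2q}\equiv K_{2q}+(K_q+K_1^q)^2$, that is,
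\begin{equation}\label{K2q}
K_{2q}\equiv M_{2q}-M_q^2 .
\end{equation}

\emph{Step 2: traces.} Let $A$ be a $d^N\times d^N$ matrix over $\mathcal R$. In the sum $\Tr A^q=\sum A_{a_1a_2}A_{a_2a_3}\cdots A_{a_qa_1}$, cyclic shifts of the indices group the non-constant index sequences into classes of size $q$. So $\Tr A^q\equiv\sum_aA_{aa}^q\equiv(\Tr A)^q$. Fermat's theorem gives $d^{-N}\equiv d^{-Nq}$, and therefore
\begin{equation}\label{frob}
\tr A^q\equiv(\tr A)^q .
\end{equation}

\emph{Step 3: the exact series.} Put $z=-\beta$. The moments of $d^{-N}Z$ are $M_n=\tr H^n\in\mathcal R$. Apply \eqref{K2q}, and then \eqref{frob} with $A=H^2$ and with $A=H$. The cumulant of order $2q$ satisfies
\begin{equation}\label{exactK}
K_{2q}\equiv\big(\tr H^2-(\tr H)^2\big)^q .
\end{equation}

\emph{Step 4: the approximate series.} The moments of $d^{-N}Y_k$ are $\tilde M_n=d^{-N}\sum_am_n(a)$. Here $m_n(a)\in\mathcal R$ is given by \eqref{partitions} for the cumulant sequence $\kappa_1(a),\dots,\kappa_k(a),0,0,\dots$. Since $q>k$, the entries of order $q$ and $2q$ in this sequence vanish. Equations \eqref{Mq} and \eqref{K2q} then give $m_q(a)\equiv E_a^q$ and $m_{2q}(a)\equiv E_a^{2q}$. Thus $\tilde M_q\equiv\tr H_0^q$ and $\tilde M_{2q}\equiv\tr H_0^{2q}$. As in Step 3, the corresponding cumulant satisfies
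\begin{equation}\label{approxK}
\tilde K_{2q}\equiv\big(\tr H_0^2-(\tr H_0)^2\big)^q .
\end{equation}

\emph{Step 5: division by the volume.} By (C), $Nc_n=K_n-\tilde K_n\in\mathcal R$ for all large $L$. The numbers $L^D$ and $(L+1)^D$ are coprime, so $c_n\in\mathcal R$. The same argument gives $\delta^2\in\mathcal R$. Now subtract \eqref{approxK} from \eqref{exactK}, using $\tr H_0=\tr H$ and \eqref{delta}:
\[
Nc_{2q}\equiv(N\delta^2)^q\equiv N(\delta^2)^q .
\]
Choosing $L$ prime to $q$ proves \eqref{congruence}.
\end{proof}

The congruence has consequences for arbitrary couplings, including transcendental ones.

\begin{statement}\label{st:high}
Let $\delta>0$ and $k\ge2$.
\begin{itemize}
\item[(i)] $c_{2q}\ne0$ for all but finitely many primes $q$. In particular, no $Q_k$ coincides with $P$ near $\beta=0$.
\item[(ii)] The first index $\nu$ with $c_\nu\ne0$ satisfies $k+1\le\nu\le n_0$, where $n_0$ depends only on $d,D,r,k$.
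\item[(iii)] For GA there is $\beta_1>0$, depending on the model, such that $f_G\ne f$ for $0<\beta\le\beta_1$. For any sequence $\beta_N\in[0,\beta_1]$,
\begin{equation}\label{window}
Z_G(\beta_N)/Z(\beta_N)\to1\quad\Longleftrightarrow\quad N\beta_N^{\,\nu}\to0 .
\end{equation}
\end{itemize}
\end{statement}

\begin{proof}
(i) We prove this for every complex matrix $h$ at which the polynomial $\delta^2$ is nonzero. Let $\mathcal A\subset\mathbb C$ be the ring generated by $1/d$, $1/\delta^2$ and the entries of $h$. If $q>k$ and $c_{2q}=0$, then \eqref{congruence} gives $(\delta^2)^q\in q\mathcal A$. Since $\delta^2$ is invertible in $\mathcal A$, this means that $1/q\in\mathcal A$.

A finitely generated subring of $\mathbb C$ contains the inverses of only finitely many primes. Indeed, by Zariski's lemma, the quotient of the $\mathbb Q$-algebra generated by $\mathcal A$ by a maximal ideal is a number field. Choose an integer $u\ge1$ such that $u$ times the image of each generator of $\mathcal A$ is an algebraic integer. If $1/q\in\mathcal A$, then $u^j/q$ is an algebraic integer for some $j$. Hence $q$ divides $u$.

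(ii) By the proof of (i), $\delta^2$ vanishes at every common complex zero of the polynomials $c_n$. Hilbert's Nullstellensatz provides integers $p,n_0$ and complex polynomials $G_n$ such that, identically in $h$,
\begin{equation}\label{null}
(\delta^2)^p=\sum_{n\le n_0}G_nc_n .
\end{equation}
So $c_1,\dots,c_{n_0}$ cannot all vanish when $\delta>0$.

(iii) By (B) and (C), uniformly in large $L$ and small $\beta$,
\begin{equation}\label{lnZY}
\ln\frac{Z(\beta)}{Y(\beta)}=N\Big(c_\nu\frac{(-\beta)^\nu}{\nu!}+O(\beta^{\nu+1})\Big).
\end{equation}
It remains to control the cutoff. For $\beta\le\beta_*$ and $E<E_g$ we have $e^{-\beta E}\le e^{(\beta_*-\beta)E_g}e^{-\beta_*E}$. Integrating against the normal laws and summing over $a$ gives
\[
0\le1-\frac{Z_G(\beta)}{Y(\beta)}\le\frac{e^{\beta_*E_g}Y(\beta_*)}{e^{\beta E_g}Y(\beta)}
=e^{N[\Psi(\beta_*)-\Psi(\beta)+o(1)]}.
\]
The right side is exponentially small in $N$, uniformly for $\beta\le\beta_*/2$. Choose $\beta_1\le\beta_*/2$ so small that the remainder in \eqref{lnZY} is at most half of the leading term. Both assertions follow.
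\end{proof}

For integer couplings the bound on $\nu$ is explicit. Suppose that the entries of $h$ have integer real and imaginary parts. Then \eqref{congruence} shows that $\nu\le2q$ for every prime $q>k$ that divides neither $d$ nor the numerator of $\delta^2$.

Applied to \eqref{exactK} alone, the argument also shows that $P$ is never a polynomial near $\beta=0$, unless $H$ is a multiple of the identity. This is a lattice counterpart of the theorem of Marcinkiewicz \cite{Marc}. It does not follow from that theorem, because $e^{P}/d$ need not be a moment generating function.

\subsection{Low temperatures}

The lower branch of \eqref{fG} describes a system that stops exchanging heat. The mechanism resembles the freezing of Derrida's random energy model \cite{Derrida}, except that here the entropy need not vanish at the transition.

\begin{statement}\label{st:low}
Let $\delta>0$, in any dimension.
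\begin{itemize}
\item[(i)] For $T<T_*$, GA gives internal energy $\varepsilon_g$, constant entropy $s_G$ and zero specific heat. The exact internal energy is strictly larger than $\varepsilon_g$ at every $T>0$. The equality $f_G=f$ holds for at most one $T<T_*$.
\item[(ii)] $f_G$ is not twice differentiable at $T_*$.
\end{itemize}
\end{statement}

\begin{proof}
The values given by GA are read off from \eqref{fG}. Since $\delta>0$, $H$ is not a multiple of the identity. By (D), the nonincreasing function $\psi$ is strictly convex, so both of its one-sided derivatives are negative at every $\beta>0$. The exact internal energy $\varepsilon_g-\psi'$ therefore exceeds $\varepsilon_g$, on either side if there is a first-order transition. For $\beta>\beta_*$, the equality $f_G=f$ means $\psi(\beta)=s_G$. This has at most one solution, which proves (i).

By \eqref{strong} and the minimality of $\beta_*$, there is $\alpha>0$ with $\Psi(t)-s_G\ge\alpha(\beta_*-t)^2$ on $[0,\beta_*]$. The function \eqref{PG} equals $\Psi$ to the left of $\beta_*$ and $s_G$ to the right. It cannot be twice differentiable at $\beta_*$.
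\end{proof}

\subsection{Intermediate temperatures and the size of the error}

For chains the two ends of the temperature axis can be joined.

\begin{statement}\label{st:chain}
Let $D=1$ and $\delta>0$. Then $f_G=f$ at only finitely many temperatures. The only singularity of $f_G$ is at $T_*$. There the entropy is continuous and the specific heat jumps by $\beta_*^2Q''(\beta_*)>0$.
\end{statement}

\begin{proof}
By \eqref{local}, $Y(t)$ is the trace of the $N$-th power of a transfer matrix indexed by $2r$ consecutive spins. This matrix is primitive and analytic in $t$. Its Perron eigenvalue $e^{Q(t)}$ is simple, so $Q$ is real analytic on $\mathbb R$. The description of the singularity follows from \eqref{fG}, \eqref{strong} and $\Psi'(\beta_*)=0$.

By (E), $P-Q$ is real analytic on $\mathbb R$, and by Statement \ref{st:high} it is not identically zero. It thus has finitely many zeros in $[0,\beta_*]$. Statement \ref{st:low} allows at most one further coincidence.
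\end{proof}

Finally, the single number $\delta$ controls the worst error from both sides, uniformly over Hamiltonians and bases.

\begin{statement}\label{st:error}
There is an exponent $\gamma$, depending only on $d,D,r$, such that every homogeneous model satisfies
\begin{equation}\label{twosided}
c\,\delta^{\gamma}\le\sup_{T>0}|f_G(T)-f(T)|\le C\delta .
\end{equation}
\end{statement}

\begin{proof}
We may assume $\delta>0$. Let $P_0$ be the analogue of $P$ for $H_0$. By \eqref{sizes}, $|P-P_0|\le Ct\delta$ and $0\le Q-P_0\le Ct^2\delta^2$ at inverse temperature $t$. Hence
\[
-Ct\delta\le\Psi(t)-\psi(t)\le C(t\delta+t^2\delta^2).
\]
Since $\psi$ is nonincreasing, $\min_{[0,\beta]}\Psi\ge\psi(\beta)-C\beta\delta$. For the opposite inequality take $t=\beta$ if $\beta\delta\le1$. Otherwise take $t=0$, for which $\Psi(0)=\ln d\le\psi(\beta)+\beta\delta\ln d$. By \eqref{PG}, $|P_G-P|\le C\beta\delta$. This is the upper bound.

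In \eqref{null}, with $k=2$, we may assume $p\ge2$. The $G_n$ are bounded on $\|h\|\le1$, so $\max_{n\le n_0}|c_n|\ge c\delta^{2p}$. All norms on polynomials of degree at most $n_0$ are equivalent. Together with the Taylor remainder estimate from (B), this gives
\[
\max_{[0,b]}|P-Q|\ge c\,b^{n_0}\delta^{2p}-Cb^{n_0+1}\qquad\text{for }0<b\le\min(1,\beta_0/2).
\]
Take $b$ to be a sufficiently small multiple of $\delta^{2p}$. Then the right side is at least $c\delta^{2p(n_0+1)}$, and $b\le\beta_*$ by \eqref{bstar}. On $(0,b]$ we have $|f_G-f|=|Q-P|/\beta\ge|Q-P|$. The lower bound follows with $\gamma=2p(n_0+1)$.
\end{proof}

The power of $\delta$ in the upper bound is optimal, since both the error and $\delta$ scale linearly when $H$ is multiplied by a positive constant.

\section{Application to spin models}

In this section we do not impose $\|h\|\le1$.

\subsection{The Ising chain in two bases}

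Let $H=-J\sum_j\sigma^x_j\sigma^x_{j+1}+B\sum_j\sigma^z_j$ with $J,B>0$. The exact solution is \cite{Pfeuty}
\begin{equation}\label{ising}
P(\beta)=\frac1\pi\int_0^\pi\ln(2\cosh\beta\omega_\theta)\,d\theta,\qquad
\varepsilon_g=-\frac1\pi\int_0^\pi\omega_\theta\,d\theta,
\end{equation}
with $\omega_\theta^2=J^2+B^2+2JB\cos\theta$. In the eigenbases of $\sigma^y$ and of $\sigma^z$ one finds
\begin{equation}
Q^y(t)=\ln2+\frac{t^2(J^2+B^2)}2,\qquad Q^z(t)=\ln(2\cosh tB)+\frac{t^2J^2}{2}.
\end{equation}
In \cite{LLM} the $z$-basis was treated numerically at $N=1000$, and by a second Gaussian approximation which amounts to replacing $Q^z$ by $Q^y$. The true limit is \eqref{fG} with $Q=Q^z$, where $\beta_*$ solves
\begin{equation}
B\tanh(\beta_*B)+\beta_*J^2=-\varepsilon_g .
\end{equation}

The $z$-basis was observed in \cite{LLM} to be the more accurate one. This holds at all temperatures and couplings:
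\begin{equation}\label{order}
f_G^y<f_G^z<f\qquad(T>0).
\end{equation}
Indeed, in the $z$-basis $\langle a|e^{-tW}|a\rangle=\cosh^NtJ+\sinh^NtJ$. The Golden--Thompson inequality $\Tr e^{-tH}\le\Tr(e^{-tH_0}e^{-tW})$ then gives $P(t)\le\ln(2\cosh tB)+\ln\cosh tJ$. Since $\ln\cosh x<x^2/2$ for $x>0$, we have $P<Q^z<Q^y$ for $t>0$. The minimum in \eqref{PG} is attained at a positive $t$ and $\psi$ is nonincreasing, so \eqref{order} follows.

In the $z$-basis $\delta^2=J^2$. Expanding \eqref{ising} gives $c_3=0$ and
\begin{equation}
c_4=-2J^2(J^2+4B^2),\qquad c_6=16J^2(J^4+9J^2B^2+9B^4).
\end{equation}
Thus $c_6\equiv J^6\pmod3$, in agreement with \eqref{congruence}. Here $\nu=4$, so in the high temperature region $Z_G/Z\to1$ exactly when $T/N^{1/4}\to\infty$.

\subsection{The Heisenberg ferromagnet}

For $H=-J\sum_{\langle xy\rangle}\vec\sigma_x\cdot\vec\sigma_y$ with $J>0$, all bases that are the same at every site are equivalent by rotation. If $n_a$ is the number of antiparallel bonds, then $E_a=E_g+2Jn_a$ and $\Delta_a^2=4J^2n_a$. Neither parameter is constant, so the formulas of \cite{LLM} do not apply. We find
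\begin{equation}
\Psi(t)=\lim_{N\to\infty}\frac1N\ln\sum_ae^{-2Jt(1-Jt)n_a}.
\end{equation}
Every term is smallest at $t=1/(2J)$. Hence GA freezes at $T_*=2J$ in every dimension. For the chain, $\Psi(t)=\ln(1+e^{-2Jt(1-Jt)})$. The residual entropy is $\ln(1+e^{-1/2})$ and the specific heat jumps by $1/(1+\sqrt e)$.

\subsection{Further examples}

Independent sites already show that the general statements cannot be strengthened in two obvious ways. Let $h$ be a traceless one-site operator, and use the discrete Fourier transform of its eigenbasis. Then $E_a=0$ and $\Delta_a^2=N\delta^2$, where $\delta^2$ is the mean square of the eigenvalues of $h$. Therefore $Q(t)=\ln d+t^2\delta^2/2$ and $s_G=\ln d-\varepsilon_g^2/(2\delta^2)$.

\begin{itemize}
\item \emph{GA can be correct to any prescribed order.} For $n\ge2$, Gauss--Hermite quadrature provides $n$ distinct nodes $\lambda_i$ with positive weights $\rho_i$ that reproduce the first $n$ moments of the standard normal law. The Jacobian of these moments with respect to the nodes is $(j\rho_i\lambda_i^{j-1})_{j,i}$, which is nonsingular. By the implicit function theorem, the weights can be moved to nearby rational numbers with sum $1$ while the nodes are adjusted to keep the moments fixed. Let $d$ be a common denominator of the new weights, and give $h$ the eigenvalue $\lambda_i$ with multiplicity $d\rho_i$. Then $\delta=1$ and $c_1=\dots=c_n=0$. So $n_0$ is unbounded as $d$ grows, and no computation at a fixed order could prove Statement \ref{st:high}.

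\item \emph{The residual entropy can have either sign, or vanish.} Take $d=4$ and eigenvalues $-3,\ 1-\lambda,\ 1,\ 1+\lambda$. Then $s_G=\ln4-9/(6+\lambda^2)$, which is negative at $\lambda=0$ and positive at $\lambda=2$. At an intermediate value GA obeys the third law. The violation of the third law found in \cite{LLM} therefore has exceptions, whereas the failure of the internal energy in Statement \ref{st:low} has none.
\end{itemize}

\section{Concluding remarks}

The free energy given by GA is determined by a classical finite-range model and a minimization over one parameter. This holds for every finite-range Hamiltonian and every product basis. For a homogeneous model that is not diagonal in the chosen basis we have proved the following.
\begin{itemize}
\item In every dimension GA has a singularity at a temperature $T_*\in(0,\infty)$. Below $T_*$ it misses the entire thermal energy.
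\item In every dimension GA is inexact at all sufficiently high temperatures, and infinitely many of its expansion coefficients are wrong. Keeping any finite number of further cumulants does not make it exact.
\item At high temperature $Z_G/Z\to1$ exactly when $T\gg N^{1/\nu}$, where $3\le\nu\le n_0$ is the order of the first wrong coefficient.
\item In one dimension GA gives the correct free energy at only finitely many temperatures.
\item The largest error in the free energy lies between $c\delta^\gamma$ and $C\delta$.
\end{itemize}

Two questions remain open. For $D\ge2$ our arguments do not exclude $f_G=f$ on an interval of intermediate temperatures, separated from $T=\infty$ by a singularity of $P$ or $Q$. Moreover, $n_0$ and $\gamma$ come from the Nullstellensatz, and we have no explicit values for them.

\end{document}
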